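\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\Vd}{V_{\mathrm d}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Higher order spectral shift: a short proof]
{Higher order spectral shift functions:\\ a short proof with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem by which Potapov,
Skripka and Sukochev settled Koplienko's conjecture. If $H$ is a
self-adjoint operator affiliated with a semifinite von Neumann algebra
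$(M,\tau)$, and $V=V^*\in M$ satisfies $\tau(|V|^n)<\infty$, then there is
an integrable function $\eta_n$ such that
\[
 \tau\Bigl(f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}\Bigr)
 =\int_\R f^{(n)}(\lambda)\,\eta_n(\lambda)\,d\lambda
\]
for all sufficiently regular $f$. The proof gives the best possible bound
$\|\eta_n\|_{L^1}\le\tau(|V|^n)/n!$. The estimates for multiple operator
integrals in the original argument are replaced by a residue calculation
and one application of the Herglotz representation theorem, the latter
adapted from recent work on the Bessis--Moussa--Villani conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Spectral shift functions represent traces of Taylor remainders of operator
functions. The first one is due to Lifshits \cite{L} and Krein \cite{K} and
requires a trace class perturbation. Koplienko \cite{Kop} found the second,
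for Hilbert--Schmidt perturbations, and conjectured that the remainder of
order $n$ is represented by a finite measure whenever the perturbation lies
in the $n$th Schatten class. The first two orders were carried over to von
Neumann algebras in \cite{ADS,CP} and \cite{DS}. Potapov, Skripka and
Sukochev \cite{PSS} proved the conjecture in every semifinite algebra and
showed that the measure has a density. Our purpose is to prove their
theorem by a much shorter argument.

Let $M$ be a von Neumann algebra with a normal faithful semifinite trace
$\tau$. We write $\|x\|_n=\tau(|x|^n)^{1/n}$ and
$\mL^n=\{x\in M:\|x\|_n<\infty\}$; see \cite{PX} for background. For
$M=B(\mathcal H)$ this is the Schatten class. As in \cite{PSS}, $W_k$
consists of those $f\in C^k(\R)$ for which $f^{(k)}$ has an integrable
Fourier transform. We put $\mF_n=\bigcap_{k=0}^nW_k$. Thus $f\in\mF_n$
means that
\[
 f(x)=\int_\R\hat f(s)e^{isx}\,ds,\qquad
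 \int_\R(1+|s|)^n|\hat f(s)|\,ds<\infty .
\]
Derivatives of operator functions are taken in the operator norm.

\begin{theorem}\label{main}
Let $n\in\N$, let $H$ be self-adjoint and affiliated with $M$, and let
$V=V^*\in\mL^n$. Put $H_t=H+tV$. For every $f\in\mF_n$ the remainder
\[
 \Delta_{n,f}(H,V)=f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H_t)\Big|_{t=0}
\]
belongs to $\mL^1$. There is exactly one $\eta_n=\eta_{n,H,V}\in L^1(\R)$
such that
\begin{equation}\label{trace}
 \tau(\Delta_{n,f}(H,V))=\int_\R f^{(n)}(\lambda)\,\eta_n(\lambda)\,d\lambda
 \qquad\text{for all }f\in\mF_n,
\end{equation}
and it satisfies
\begin{equation}\label{norm}
 \|\eta_n\|_{L^1}\le\frac1{n!}\,\|V\|_n^n .
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{PSS}, with $1/n!$ in place of an unspecified
constant. There it is deduced from the boundedness of multiple operator
integrals on products of noncommutative $L^p$-spaces. That result rests on
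triangular truncation, multiplier estimates, factorization of triangular
operators, complex interpolation, and an induction over a class of symbols
wider than the divided differences. Caspers and Reimann \cite{CR} have
since revisited the multilinear bounds by means of recent Schur multiplier
theory. We use none of these tools. We estimate only the trace, and so do
not recover the multilinear bounds themselves.

Our method comes from work on the Bessis--Moussa--Villani conjecture, which
was proved by Stahl \cite{St}. Hein\"avaara \cite{H} attached a positive
planar measure to each pair of Hermitian matrices. By testing it on
truncated powers he showed that $f^{(n)}\ge0$ implies
$\frac{d^n}{dt^n}\Tr f(H_t)\ge0$ if $n$ is even or $V\ge0$. Pradhan and
Skripka \cite{PS} deduced that $\eta_n\ge0$ in these cases when
$M=B(\mathcal H)$; they take the existence of $\eta_n$ and the multilinear
bounds from \cite{PSS}. Closest to our argument is the paper of
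P\u aunescu, R\u adulescu and Thom \cite{PRT}, who constructed the planar
measure for positive pairs in a finite von Neumann algebra. Following a
matrix construction of Dinh, Le and Vuong \cite[Lemma 3.2]{DLV}, they obtain
a Herglotz function as the trace of the part of an operator that belongs to
a half-plane, and they determine its sign from Lyapunov's equation
\cite[Section 3]{PRT}. Lemma~\ref{lyap} and the first step of
Lemma~\ref{moment} below are a variant of their device, proved here in
full.

What we add is that the Laurent coefficients of one such function are the
densities representing $\tau(\frac{d^n}{dt^n}f(H_t))$, for all $n\ge2$ at
once. This makes the planar measure unnecessary and gives the estimate for
$V$ of arbitrary sign. In the cases covered by \cite{PS}, the constant
$1/n!$ also follows from positivity and \eqref{mass} below. We know of no
earlier proof of it for odd $n\ge3$ and indefinite $V$.

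Section~\ref{s2} derives Theorem~\ref{main} from estimates for the trace,
following the plan of \cite[Section 2]{PSS}. Section~\ref{s3} collects
routine facts on operator derivatives, Section~\ref{s4} explains the idea,
and Section~\ref{s5} proves the estimates.

\section{Proof of Theorem \ref{main}}\label{s2}

\begin{theorem}\label{est}
Let $n,H,V$ be as in Theorem~\ref{main} and let $f\in\mF_n$. Then
$\frac{d^n}{dt^n}f(H_t)$ and $\Delta_{n,f}(H,V)$ belong to $\mL^1$, and
\begin{align}
 \Bigl|\tau\Bigl(\frac{d^n}{dt^n}f(H_t)\Bigr)\Bigr|
   &\le\|f^{(n)}\|_\infty\|V\|_n^n,\label{e1}\\
 |\tau(\Delta_{n,f}(H,V))|
   &\le\frac1{n!}\|f^{(n)}\|_\infty\|V\|_n^n.\label{e2}
\end{align}
If $U=U^*\in\mL^n$ and $\|U\|_n\le\|V\|_n$, then, with
$C_n=n^n/(n!\,(n-1)!)$,
\begin{equation}\label{e3}
 |\tau(\Delta_{n,f}(H,V)-\Delta_{n,f}(H,U))|
 \le C_n\|f^{(n)}\|_\infty\|V\|_n^{n-1}\|V-U\|_n .
\end{equation}
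If the support projection of $V$ has finite trace, then there is a constant
$C$, independent of $f$, such that
\begin{equation}\label{e4}
 |\tau(\Delta_{n,f}(H,V))|\le C\|f^{(n)}\|_{L^1},\qquad f\in C_c^\infty(\R).
\end{equation}
\end{theorem}

The substance is in \eqref{e1}. We postpone the proof to Section~\ref{s5}.
Here and later we use the truncations
\begin{equation}\label{trunc}
 V^{(j)}=V\,1_{(1/j,\infty)}(|V|).
\end{equation}
Their supports have finite trace, $\|V^{(j)}\|_n\le\|V\|_n$, and
$\|V-V^{(j)}\|_n\to0$.

\begin{proof}[Proof of Theorem~\ref{main}]
A distribution that annihilates $\{f^{(n)}:f\in C_c^\infty(\R)\}$ is a
polynomial, so a finite measure with this property is zero. This proves
uniqueness, and shows that $\{f^{(n)}:f\in\mF_n\}$ is a dense subspace of
$C_0(\R)$. By \eqref{e2} and the Riesz theorem, there is a unique finite
measure $\nu_V$ with
\[
 \tau(\Delta_{n,f}(H,V))=\int_\R f^{(n)}\,d\nu_V\quad(f\in\mF_n),
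 \qquad \|\nu_V\|\le\frac1{n!}\|V\|_n^n .
\]
It remains to see that $\nu_V$ is absolutely continuous. By \eqref{e3},
$\nu_{V^{(j)}}\to\nu_V$ in total variation, so we may assume that the
support of $V$ has finite trace. Then \eqref{e4} and the Hahn--Banach
theorem give $\xi\in L^\infty(\R)$ such that
$\int f^{(n)}\,d\nu_V=\int f^{(n)}\xi\,d\lambda$ for all
$f\in C_c^\infty(\R)$. Hence the distribution $\nu_V-\xi$ is a polynomial,
and $\nu_V$ has a density.
\end{proof}

\begin{remark}
As in \cite{PSS}, one has
\begin{equation}\label{mass}
 \int_\R\eta_n(\lambda)\,d\lambda=\frac{\tau(V^n)}{n!}.
\end{equation}
Indeed, by \eqref{D} and \eqref{taylor} below, the left side of
\eqref{trace} equals $\int(is)^n\hat f(s)\chi(s)\,ds$, where $\chi$ is
continuous, independent of $f$, and $\chi(0)=\tau(V^n)/n!$. Since $f$ is
arbitrary, $\chi(s)=\int e^{is\lambda}\eta_n(\lambda)\,d\lambda$. If $n$ is
even or $V\ge0$, then \eqref{norm} and \eqref{mass} force $\eta_n\ge0$ and
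equality in \eqref{norm}. So the constant is sharp for every $n$, and the
positivity theorem of \cite{PS} holds in every semifinite algebra.
\end{remark}

\section{Operator derivatives $D^nf$}\label{s3}

The material of this section is standard; compare \cite{ACDS,Pe}. Let $K$
be self-adjoint and affiliated with $M$, and let $X=X^*\in M$. Iterating
Duhamel's formula gives the Dyson series
\begin{equation}\label{dyson}
 e^{is(K+X)}=\sum_{k\ge0}(is)^k\int_{S_k}
 e^{isu_0K}Xe^{isu_1K}\cdots Xe^{isu_kK}\,du .
\end{equation}
Here $S_k=\{u\in[0,1]^{k+1}:\sum_j u_j=1\}$ carries Lebesgue measure of
total mass $1/k!$, the integrals are strong, and the series converges in
norm. Thus $X\mapsto e^{is(K+X)}$ is smooth in the operator norm. Since $K$
is arbitrary, its $k$th derivative has norm at most $|s|^k$ everywhere. By
dominated convergence, $X\mapsto f(K+X)$ is of class $C^n$ for $f\in\mF_n$,
and its $n$th derivative at $0$ is the symmetric multilinear map
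\begin{multline}\label{D}
 D^nf(K)[X_1,\dots,X_n]\\
 =\sum_{\pi}\int_\R(is)^n\hat f(s)\int_{S_n}
 e^{isu_0K}X_{\pi(1)}e^{isu_1K}\cdots X_{\pi(n)}e^{isu_nK}\,du\,ds,
\end{multline}
where $\pi$ runs over the permutations of $\{1,\dots,n\}$. We write
$K_j\to K$ if $e^{isK_j}\to e^{isK}$ strongly for every $s\in\R$.

\begin{lemma}\label{cont}
If $f\in\mF_n$ and $X_1,\dots,X_n\in\mL^n$, then \eqref{D} is a Bochner
integral in $L^1(M,\tau)$, and its value lies in $\mL^1$. This value is
sequentially continuous for $\|\cdot\|_1$, jointly in $K$ and in
$X_1,\dots,X_n\in(\mL^n,\|\cdot\|_n)$.
\end{lemma}

\begin{proof}
By H\"older's inequality, the operator product in \eqref{D} has trace norm
at most $\prod_j\|X_j\|_n$. If unitaries $w_j\in M$ converge strongly to a
unitary $w$ and $X\in\mL^n$, then $w_jX\to wX$ and $Xw_j\to Xw$ in
$\|\cdot\|_n$. So the product is $\|\cdot\|_1$-continuous in $s$, $u$, $K$
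and the $X_j$, and dominated convergence applies. The Bochner and strong
integrals agree, because they have the same pairing with $\tau(y\,\cdot)$
for each $y\in\mL^1$.
\end{proof}

In particular, for $V=V^*\in\mL^n$ the integrand in Taylor's formula
\begin{equation}\label{taylor}
 \Delta_{n,f}(H,V)=\frac1{(n-1)!}\int_0^1(1-t)^{n-1}D^nf(H_t)[V,\dots,V]\,dt
\end{equation}
is continuous for both $\|\cdot\|$ and $\|\cdot\|_1$. Hence
$\Delta_{n,f}(H,V)\in\mL^1$, and the trace can be taken under the integral.

The next lemma reduces our estimates to the case of a finite trace and an
operator $H$ with finite spectrum.

\begin{lemma}\label{red}
\textup{(i)} There are self-adjoint $H^{(j)}\in M$ with finite spectrum
such that $H^{(j)}+X\to H+X$ for every $X=X^*\in M$.

\textup{(ii)} If $H$ has finite spectrum and the support $p$ of $V$ has
finite trace, then some projection $q\ge p$ of finite trace commutes with
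$H$. Consequently, $f(H_t)-f(H)$ does not change when $M$ and $H$ are
replaced by $qMq$ and $qH$.
\end{lemma}

\begin{proof}
(i) Take $H^{(j)}=\varphi_j(H)$, where the $\varphi_j$ are real Borel
functions with finitely many values and $\varphi_j(x)\to x$ pointwise. The
claim follows from the spectral theorem for $X=0$, and then from
\eqref{dyson} in general.

(ii) Let $E_k$ be the eigenprojections of $H$ and let $q_k$ be the range
projection of $E_kp$. Then $q_k\le E_k$ and $\tau(q_k)\le\tau(p)$. So
$q=\sum_kq_k$ has finite trace, commutes with $H$, and satisfies
$qp=\sum_kE_kp=p$.
\end{proof}

\section{The method in low orders}\label{s4}

Only the first of the following three cases is used later.

\subsection*{The case $n=1$}
By \eqref{D} and cyclicity of the trace,
$\tau(Df(H_t)[V])=\tau(f'(H_t)V)$. So \eqref{e1} is H\"older's inequality.

\subsection*{The case $n=2$}
Let $\tau(1)<\infty$ and let $H=\sum_k\lambda_kE_k$ have finite spectrum.
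Then
\[
 \frac{d^2}{dt^2}\tau(f(H_t))\Big|_{t=0}
 =\sum_k\|E_kVE_k\|_2^2\,f''(\lambda_k)
 +2\sum_{\lambda_j<\lambda_k}\frac{\|E_jVE_k\|_2^2}{\lambda_k-\lambda_j}
   \int_{\lambda_j}^{\lambda_k}f''(\lambda)\,d\lambda .
\]
The right side integrates $f''$ against a positive measure. The choice
$f(x)=x^2/2$ shows that its mass is $\tau(V^2)$, which gives \eqref{e1}.

\subsection*{The case $n>2$}
There is again a representing measure, made of atoms and a piecewise
polynomial density $m_n$, and its integral is $\tau(V^n)$. But the
coefficients $\tau(E_{k_1}V\cdots E_{k_n}V)$ need not be real, so we cannot
argue term by term. Instead we fix $\lambda$ and let $n$ vary. The numbers
$m_n(\lambda)/(n(n-1))$, $n\ge2$, turn out to be the moments of a positive
measure. For even $n$ this gives $m_n\ge0$, and we finish as before. For
odd $n$ it bounds $|m_n|$ by linear combinations of the $m_l$, whose
integrals are known.

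\section{Proof of Theorem \ref{est}}\label{s5}

In Lemmas \ref{expand}--\ref{L1} we assume that $\tau(1)<\infty$, that
$V=V^*\in M$, and that $H=\sum_k\lambda_kE_k$ has finite spectrum
$\sigma(H)$, with distinct eigenvalues $\lambda_k$ and eigenprojections
$E_k$.

\subsection*{The densities $m_n$}

\begin{lemma}\label{expand}
Let $B,C\in M$ and let $h$ be holomorphic near $\sigma(B)$. For small
$t\in\C$,
\[
 \tau(h(B+tC))=\tau(h(B))+\sum_{n\ge1}\frac{t^n}{n}\,\frac1{2\pi i}
 \oint h'(z)\,\tau\bigl([(z-B)^{-1}C]^n\bigr)\,dz,
\]
where the contour surrounds $\sigma(B)$ within the domain of $h$.
\end{lemma}

\begin{proof}
Put $R=(z-B)^{-1}$ and insert $(z-B-tC)^{-1}=\sum_{n\ge0}t^n(RC)^nR$ into
Cauchy's formula. By cyclicity,
$\frac d{dz}\tau((RC)^n)=-n\,\tau((RC)^nR)$. Now integrate by parts.
\end{proof}

For $n\ge2$ and $\lambda\in\R\setminus\sigma(H)$, define
\begin{equation}\label{mn}
 r_n(z)=\tau\bigl([(z-H)^{-1}V]^n\bigr),\qquad
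 m_n(\lambda)=(n-1)\sum_{\lambda_k>\lambda}
   \Res_{z=\lambda_k}(z-\lambda)^{n-2}r_n(z).
\end{equation}
The function $r_n$ is rational, has its poles in $\sigma(H)$, and is
$O(z^{-n})$ at infinity. Therefore
\begin{equation}\label{zero}
 \sum_k\Res_{z=\lambda_k}P(z)r_n(z)=0
 \quad\text{for every polynomial $P$ of degree at most $n-2$.}
\end{equation}
So $m_n$ is piecewise polynomial and vanishes outside the convex hull of
$\sigma(H)$. Let $\Vd=\sum_kE_kVE_k$, and note that $\|\Vd\|\le\|V\|$.

The next lemma is a Peano kernel formula. Related spline representations
appear in \cite{DS} and, in connection with Hein\"avaara's measure, in
\cite{RB}.

\begin{lemma}\label{peano}
For $n\ge2$ and every entire function $f$,
\begin{equation}\label{rep}
 \frac{d^n}{dt^n}\tau(f(H_t))\Big|_{t=0}
 =\tau\bigl(f^{(n)}(H)\Vd^n\bigr)+\int_\R f^{(n)}(\lambda)\,m_n(\lambda)\,d\lambda .
\end{equation}
In particular,
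\begin{equation}\label{intm}
 \int_\R m_n(\lambda)\,d\lambda=\tau(V^n)-\tau(\Vd^n).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{expand}, the left side of \eqref{rep} equals
$(n-1)!\sum_k\Res_{\lambda_k}f'r_n$. Fix $a<\min\sigma(H)$ and let $P$ be
the Taylor polynomial of $f'$ of degree $n-2$ at $a$. For each $k$,
\[
 f'(z)=P(z)+\Bigl(\int_a^{\lambda_k}+\int_{\lambda_k}^z\Bigr)
 \frac{(z-\lambda)^{n-2}}{(n-2)!}\,f^{(n)}(\lambda)\,d\lambda .
\]
The polynomial contributes nothing, by \eqref{zero}. The first integrals,
summed over $k$, contribute $\int f^{(n)}m_n\,d\lambda$, by \eqref{mn}. As
$z\to\lambda_k$, the second integral is
\[
 \frac{f^{(n)}(\lambda_k)}{(n-1)!}(z-\lambda_k)^{n-1}+O\bigl((z-\lambda_k)^n\bigr),
\]
while
$r_n(z)=\tau(E_k\Vd^n)(z-\lambda_k)^{-n}+O((z-\lambda_k)^{1-n})$. So it
contributes $f^{(n)}(\lambda_k)\,\tau(E_k\Vd^n)$. This proves \eqref{rep},
and $f(z)=z^n/n!$ gives \eqref{intm}.
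\end{proof}

\subsection*{The moment property}
We use the Herglotz theorem, together with Stieltjes inversion, in the
following form \cite[Chapter II]{Do}. Let $\Phi$ be holomorphic in the
upper half-plane with $\im\Phi\ge0$. Suppose that $\Phi$ extends
holomorphically, with real values, across the complement of a compact
interval $I\subset\R$. Then
\begin{equation}\label{herglotz}
 \Phi(\zeta)=\alpha\zeta+\beta+\int_I\frac{d\rho(b)}{b-\zeta}
\end{equation}
for some $\alpha\ge0$, $\beta\in\R$ and finite positive measure $\rho$ on
$I$.

\begin{lemma}\label{lyap}
If $S\in M$ and $\sigma(S)\subseteq\{\re w\ge0\}$, then $\re\tau(S)\ge0$.
\end{lemma}

\begin{proof}
Adding a small positive scalar, we may assume that
$\sigma(S)\subseteq\{\re w>0\}$. Then $\|e^{-tS}\|$ decays exponentially,
and $Q=\int_0^\infty e^{-tS^*}e^{-tS}\,dt$ is a positive invertible element
of $M$ with $S^*Q+QS=1$. Multiplying by $Q^{-1}$ and taking traces gives
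$2\re\tau(S)=\tau(Q^{-1})\ge0$.
\end{proof}

\begin{lemma}\label{moment}
For each $\lambda\in\R\setminus\sigma(H)$ there is a finite positive
measure $\rho_\lambda$ on $I=[-\|V\|,\|V\|]$ such that
\[
 m_n(\lambda)=n(n-1)\int_Ib^{n-2}\,d\rho_\lambda(b)\qquad\text{for all }n\ge2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a Herglotz function.}
Put $A=H-\lambda$. Let $h(w)=w$ for $\re w>0$ and $h(w)=0$ for $\re w<0$.
Consider those $X\in M$ whose real part $(X+X^*)/2$ is positive and
invertible. Every such $X$ is invertible, and so is $X-iyA$ for $y\in\R$,
since it has the same real part. Hence $A^{-1}X$ has no spectrum on the
imaginary axis, and
\[
 \phi(X)=\tau\bigl(h(A^{-1}X)\bigr)
\]
is a holomorphic function of $X$. It has three properties.
\begin{itemize}
\item[(a)] $\re\phi(X)\ge0$, by the spectral mapping theorem and
  Lemma~\ref{lyap}.
\item[(b)] $\phi(yX)=y\,\phi(X)$ for $y>0$.
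\item[(c)] $\phi(X)$ is real if $X=X^*$, because $A^{-1}X$ is then similar
  to the self-adjoint operator $X^{1/2}A^{-1}X^{1/2}$.
\end{itemize}
For $\im\zeta>0$ the real part of $-i(\zeta-V)$ is $\im\zeta$. So
\[
 \Phi(\zeta)=i\,\phi\bigl(-i(\zeta-V)\bigr)
\]
is holomorphic in the upper half-plane, and $\im\Phi\ge0$ by (a). The
function $\zeta\,\phi(1-V/\zeta)$ is holomorphic for $|\zeta|>\|V\|$. By
(b) it equals $\Phi(\zeta)$ at $\zeta=iy$, $y>\|V\|$, so it continues
$\Phi$. By (c) it is real for real $\zeta$. Thus \eqref{herglotz} holds,
with a measure that we call $\rho_\lambda$. For large $|\zeta|$ it gives
\begin{equation}\label{laurent}
 \zeta\,\phi(1-V/\zeta)=\alpha\zeta+\beta
 -\sum_{n\ge2}\zeta^{1-n}\int_Ib^{n-2}\,d\rho_\lambda(b).
\end{equation}

\emph{Step 2: its coefficients.}
Apply Lemma~\ref{expand} with $B=A^{-1}$ and $C=-A^{-1}V$. Since
$(w-B)^{-1}C=(1-wA)^{-1}V$, the coefficient of $t^n$ in $\phi(1-tV)$ is
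\[
 \frac1n\sum_{\lambda_k>\lambda}\ \Res_{w=1/(\lambda_k-\lambda)}
 \tau\bigl([(1-wA)^{-1}V]^n\bigr).
\]
Substitute $w=1/(z-\lambda)$. Then $(1-wA)^{-1}=(z-\lambda)(z-H)^{-1}$ and
$dw=-(z-\lambda)^{-2}dz$. By \eqref{mn}, the coefficient therefore equals
$-m_n(\lambda)/(n(n-1))$ for $n\ge2$. Comparison with \eqref{laurent}
completes the proof.
\end{proof}

\subsection*{The $L^1$ bound}

\begin{lemma}\label{L1}
For $n\ge2$ we have $\|m_n\|_{L^1}\le\tau(|V|^n)-\tau(|\Vd|^n)$.
\end{lemma}

\begin{proof}
Let $g(b)=\sum_{l\ge2}\gamma_lb^l$ be a real polynomial with
$g''(b)\ge n(n-1)|b|^{n-2}$ on $I$. By Lemma~\ref{moment},
\[
 |m_n(\lambda)|\le\int_Ig''\,d\rho_\lambda=\sum_{l\ge2}\gamma_l\,m_l(\lambda).
\]
Integrating in $\lambda$ and using \eqref{intm}, we get
$\|m_n\|_{L^1}\le\tau(g(V))-\tau(g(\Vd))$. By the Weierstrass theorem we
can let $g''$ tend to $n(n-1)|b|^{n-2}$ from above, uniformly on $I$. Then
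$g(b)\to|b|^n$ uniformly on $I$, which contains the spectra of $V$ and
$\Vd$.
\end{proof}

\subsection*{The general case}
We return to arbitrary $M$ and $H$.

\begin{proof}[Proof of Theorem~\ref{est}]
Membership in $\mL^1$ was shown in Section~\ref{s3}.

\emph{Estimates \eqref{e1} and \eqref{e2}.}
The case $n=1$ of \eqref{e1} was settled in Section~\ref{s4}, so let
$n\ge2$. Since $H$ is arbitrary, we may take $t=0$. By Lemma~\ref{cont}, it
suffices to treat the pairs $H^{(j)},V^{(j)}$ from Lemma~\ref{red}(i) and
\eqref{trunc}. By Lemma~\ref{red}(ii), we may therefore assume that
$\tau(1)<\infty$ and that $H$ has finite spectrum. Applying \eqref{rep} to
$e^{isx}$ and integrating against $\hat f(s)\,ds$ shows that \eqref{rep}
holds for $f\in\mF_n$. Hence, by Lemma~\ref{L1},
\[
 |\tau(D^nf(H)[V,\dots,V])|
 \le\|f^{(n)}\|_\infty\bigl(\tau(|\Vd|^n)+\|m_n\|_{L^1}\bigr)
 \le\|f^{(n)}\|_\infty\,\tau(|V|^n).
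\]
This is \eqref{e1}, and \eqref{e2} follows from \eqref{taylor}.

\emph{Estimate \eqref{e3}.}
For $n=1$, apply \eqref{e2} to the pair $H+U$, $V-U$. Let $n\ge2$. The
polarization identity for symmetric multilinear forms turns \eqref{e1} into
\begin{equation}\label{polar}
 |\tau(D^nf(K)[X_1,\dots,X_n])|
 \le\frac{n^n}{n!}\,\|f^{(n)}\|_\infty\prod_{j=1}^n\|X_j\|_n
\end{equation}
for all self-adjoint $K$ affiliated with $M$ and $X_j=X_j^*\in\mL^n$. Put
$X=V-U$ and $U_r=U+rX$, $0\le r\le1$. Taylor's formula for
$t\mapsto Df(H+tU_r)[X]$ gives
\begin{align*}
 \frac d{dr}\Delta_{n,f}(H,U_r)
 &=Df(H+U_r)[X]-\sum_{k=1}^{n-1}\frac1{(k-1)!}D^kf(H)[U_r,\dots,U_r,X]\\
 &=\frac1{(n-2)!}\int_0^1(1-t)^{n-2}D^nf(H+tU_r)[U_r,\dots,U_r,X]\,dt .
\end{align*}
The last integrand is $\|\cdot\|_1$-continuous in $(t,r)$ by
Lemma~\ref{cont}. Integrate over $r$, take the trace, and apply
\eqref{polar} with $\|U_r\|_n\le\|V\|_n$.

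\emph{Estimate \eqref{e4}.}
Let $p$ be the support of $V$, with $\tau(p)<\infty$. If $n\ge2$, then
$V\in\mL^{n-1}$ and
\[
 \Delta_{n,f}(H,V)=\Delta_{n-1,f}(H,V)-\frac1{(n-1)!}D^{n-1}f(H)[V,\dots,V].
\]
So \eqref{e4} follows from \eqref{e1} and \eqref{e2} in order $n-1$, since
$\|f^{(n-1)}\|_\infty\le\|f^{(n)}\|_{L^1}$.

For $n=1$ the classical counting argument gives $C=\tau(p)$. By
\eqref{taylor} and Lemmas \ref{cont} and \ref{red}, we may again assume
that $\tau(1)<\infty$ and that $H$ is bounded. Let
$P_\lambda=1_{(\lambda,\infty)}(H+V)$ and
$Q_\lambda=1_{(\lambda,\infty)}(H)$. Then
\[
 \tau(f(H+V)-f(H))=\int_\R f'(\lambda)\bigl(\tau(P_\lambda)-\tau(Q_\lambda)\bigr)\,d\lambda .
\]
A unit vector $v$ in the range of $P_\lambda\wedge(Q_\lambda\vee p)^\perp$
would satisfy
$\lambda<\langle(H+V)v,v\rangle=\langle Hv,v\rangle\le\lambda$. So this
projection is zero, and therefore
$\tau(P_\lambda)\le\tau(Q_\lambda\vee p)\le\tau(Q_\lambda)+\tau(p)$. By
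symmetry, $|\tau(P_\lambda)-\tau(Q_\lambda)|\le\tau(p)$, which proves
\eqref{e4}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDS} N.~A.~Azamov, A.~L.~Carey, P.~G.~Dodds, F.~A.~Sukochev,
\emph{Operator integrals, spectral shift, and spectral flow},
Canad. J. Math. \textbf{61} (2009), 241--263.

\bibitem{ADS} N.~A.~Azamov, P.~G.~Dodds, F.~A.~Sukochev,
\emph{The Krein spectral shift function in semifinite von Neumann algebras},
Integral Equations Operator Theory \textbf{55} (2006), 347--362.

\bibitem{CP} R.~W.~Carey, J.~D.~Pincus,
\emph{Mosaics, principal functions, and mean motion in von Neumann algebras},
Acta Math. \textbf{138} (1977), 153--218.

\bibitem{CR} M.~Caspers, J.~Reimann,
\emph{On the best constants of Schur multipliers of higher order divided
difference functions}, arXiv:2511.06616.

\bibitem{DLV} T.~H.~Dinh, C.~T.~Le, T.~D.~Vuong,
\emph{Positive planar measures for spectral pinching and the corrected BMV
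conjecture}, arXiv:2610.31851.

\bibitem{Do} W.~F.~Donoghue, Jr.,
\emph{Monotone matrix functions and analytic continuation}, Springer, 1974.

\bibitem{DS} K.~Dykema, A.~Skripka, \emph{Higher order spectral shift},
J. Funct. Anal. \textbf{257} (2009), 1092--1132.

\bibitem{H} O.~Hein\"avaara, \emph{Tracial joint spectral measures},
Invent. Math. (2025); arXiv:2310.03227.

\bibitem{Kop} L.~S.~Koplienko,
\emph{Trace formula for perturbations of nonnuclear type},
Siberian Math. J. \textbf{25} (1984), 735--743.

\bibitem{K} M.~G.~Krein, \emph{On a trace formula in perturbation theory},
Mat. Sbornik \textbf{33} (1953), 597--626.

\bibitem{L} I.~M.~Lifshits,
\emph{On a problem of the theory of perturbations connected with quantum
statistics}, Uspekhi Mat. Nauk \textbf{7} (1952), 171--180.

\bibitem{PRT} L.~P\u aunescu, F.~R\u adulescu, A.~Thom,
\emph{The Bessis--Moussa--Villani conjecture in finite von Neumann algebras},
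arXiv:2611.23122.

\bibitem{Pe} V.~V.~Peller,
\emph{Multiple operator integrals and higher operator derivatives},
J. Funct. Anal. \textbf{233} (2006), 515--544.

\bibitem{PX} G.~Pisier, Q.~Xu, \emph{Non-commutative $L^p$-spaces},
Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003,
1459--1517.

\bibitem{PSS} D.~Potapov, A.~Skripka, F.~Sukochev,
\emph{Spectral shift function of higher order},
Invent. Math. \textbf{193} (2013), 501--538.

\bibitem{PS} C.~Pradhan, A.~Skripka,
\emph{Positivity of spectral shift functions and infinite-dimensional BMV
conjecture}, arXiv:2512.05587.

\bibitem{RB} L.~Rey-Bellet,
\emph{A Stieltjes representation of order $p$ for
$\mathrm{tr}[(A+tB)^{-p}]$: Hein\"avaara's measure, B-splines, and Stahl's
theorem}, arXiv:2611.03208.

\bibitem{St} H.~R.~Stahl, \emph{Proof of the BMV conjecture},
Acta Math. \textbf{211} (2013), 255--290.

\end{thebibliography}

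\end{document}
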